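\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{algorithm}[thm]{Algorithm}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Find}{\mathsf{Find}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{An effective criterion for projective contractibility\\ in every dimension}
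\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi:Y\to X$ be a contraction of a non-singular complex projective variety onto a normal compact analytic space. We give an algorithm which decides whether $X$ is projective, with no restriction on its dimension or its singularities. For surfaces it also decides whether $X$ is algebraic; Mondal had done this for compactifications of $\CC^2$ with one curve at infinity. The input consists of equations for $Y$ and for the fibres of $\pi$, together with the Picard number of $Y$. The Picard number is not needed if $h^{2,0}(Y)=0$ or if $R^1\pi_*\cO_Y=0$, and we show that an algorithm which never needs it would compute the Picard numbers of regular surfaces. In geometric form, the criterion says that a space $X$ of Picard number $r$ is projective iff any $r+1$ of its subvarieties admit a common big line bundle coming from $X$. The number $r+1$ is optimal.
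\end{abstract}

\section{Introduction}

A \emph{contraction} of a non-singular complex projective variety $Y$ is a surjective holomorphic map $\pi:Y\to X$ with connected fibres onto a normal compact analytic space of positive dimension. The basic example is Grauert's contraction of a curve with negative definite intersection matrix on a surface \cite{Gra62}. The space $X$ need not be \emph{algebraic} (i.e.\ the analytic space of a scheme), and an algebraic $X$ need not be projective. For surfaces, Artin \cite{Art62} proved that rationality of the singularities is sufficient for projectivity, and Schr\"oer \cite{Sch00} characterized algebraicity by the existence of certain Weil divisors. In higher dimensions there are characterizations of projectivity for schemes \cite{Kle66,Ben13}, and for algebraic spaces with mild singularities \cite{Moi66,Nam02,Kol21,Vil21}. These characterizations refer to infinitely many divisors, curves, points or metrics, so they do not provide a test which stops.

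Mondal \cite{Mon13,Mon16} found such a test for one family of surfaces. There $Y$ is a blow-up of $\PP^2$, and $\pi$ contracts the strict transform of a line together with every exceptional curve except one. He showed that $X$ is algebraic iff the last \emph{key form} of the valuation of the remaining curve is a polynomial. He stated the problem for any number of remaining curves in \cite[Question 1.2]{Mon16}, and solved it when that number is one.

In this article we give a test for arbitrary contractions. It has two parts. The first determines which line bundles descend from $Y$ to $X$. The second decides whether one of them is ample on $X$. In Mondal's setting the second part is automatic, because the class group has rank one. In general it is the main difficulty: an ample cone may have infinitely many faces, and a linear space may miss it while being tangent to it. We show that finitely many explicit polynomial inequalities always suffice to detect this.

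\subsection{The question}

Let $\pi:Y\to X$ be a contraction. The set
\[
R:=\{(y,y')\in Y\times Y:\ \pi(y)=\pi(y')\}
\]
is algebraic by Chow's theorem. It determines $X$, since $\pi_*\cO_Y=\cO_X$. By \cite{Moi66} and \cite[Theorem 7.3]{Art70}, $X$ is a proper algebraic space and $\pi$ is a morphism. Conversely, every irreducible normal proper algebraic space of positive dimension is the target of a contraction.

\begin{question}\label{question}
Suppose that $Y$ and $R$ are given by equations over a finitely generated field $k\subseteq\CC$. Is $X$ projective? Is it algebraic?
\end{question}

We write line bundles additively and usually omit pull-backs. Let $N^1(Y)$ be the real vector space of divisors modulo numerical equivalence, and let $\rho(Y)$ be its dimension. Throughout,
\[
V:=\text{the span of }\pi^*\Pic X\text{ in }N^1(Y),\qquad r:=\dim V.
\]
The following classical family (cf.\ \cite{Kol21}) shows that $V$ can be in arbitrary position.

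\begin{example}\label{cubic}
Let $T\subseteq\PP^2$ be a smooth cubic with a flex as origin. Let $Y$ be the blow-up of at least ten distinct points $p_i\in T$, with exceptional curves $e_i$, and let $h$ be the class of a line. Contract the strict transform $E$ of $T$. The rational classes orthogonal to $E$ are
\[
L_m:=\tfrac13\Big(\sum m_i\Big)h-\sum m_ie_i,\qquad m_i=L_m\cdot e_i\in\QQ .
\]
Since $H^1(E,\cO_E(-jE))=0$ for $j\geq1$, a line bundle which is trivial on $E$ is trivial on every $jE$. Hence $L_m\in V$ iff $\sum m_ip_i=0$ in $T\otimes\QQ$ (see Proposition \ref{key}). As $T\otimes\QQ$ has infinite dimension, and the $p_i$ can be made distinct by adding torsion points, every rational subspace of $E^\perp$ occurs as $V$.
\end{example}

\subsection{The answers}

\subsubsection{Geometric answer}

Call an irreducible subvariety $Z\subseteq Y$ \emph{horizontal} if $\dim\pi(Z)=\dim Z\geq1$. Let $Z$ be horizontal of dimension $d$. Choose a projective resolution $\tilde Z$ of $Z$, an ample class $H$ on $\tilde Z$, and bases of the groups $H^i(\tilde Z,\QQ)$. The \emph{Lefschetz determinant} of $\tilde Z$ is the polynomial
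\[
P_{\tilde Z}(L):=\prod_{m=1}^{d}\det\Big(L^m:H^{d-m}(\tilde Z,\CC)\to H^{d+m}(\tilde Z,\CC)\Big)^{m},\qquad L\in H^2(\tilde Z,\CC).
\]
We attach to $Z$ the semialgebraic cone
\[
\cC(Z):=\{L\in N^1(Y):\ L^d\cdot Z>0,\ \text{and}\ P_{\tilde Z}(L+tH)\neq0\ \text{for all}\ t>0\}.
\]
Our results hold for any choice of the resolutions. If $Z$ is a curve, then $\cC(Z)$ is defined by the inequality $L\cdot Z>0$.

\begin{thm}[Geometric answer to Question \ref{question}]\label{geometric}
The following are equivalent:
\begin{enumerate}
\item $X$ is projective.
\item For any $r+1$ horizontal subvarieties $Z_0,\ldots,Z_r$ there is a line bundle on $X$ whose pull-back to each $Z_i$ is big.
\item For any $r+1$ horizontal subvarieties $Z_0,\ldots,Z_r$ we have $V\cap\cC(Z_0)\cap\cdots\cap\cC(Z_r)\neq\emptyset$.
\end{enumerate}
For no $r\geq1$ can the number $r+1$ be replaced by $r$, even for rational surfaces.
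\end{thm}

\subsubsection{Effective answer}

\begin{thm}[Effective answer to Question \ref{question}]\label{effective}
There is an algorithm which, from $Y$, $R$ and $\rho(Y)$, computes $V$ and decides whether $X$ is projective. Projectivity of $X$ can be decided from $Y$ and $R$ alone in each of the following cases:
\begin{enumerate}
\item[(a)] $H^0(Y,\Omega^2_Y)=0$;
\item[(b)] $R^1\pi_*\cO_Y=0$.
\end{enumerate}
\end{thm}

Case (a) covers all contractions of rationally connected varieties, however singular $X$ may be. Case (b) covers the resolutions of all proper algebraic spaces with rational singularities.

\begin{cor}\label{algebraic}
Assume that $\pi$ is birational, and that either $\dim X=2$ or the Weil divisor class group of $X$ has rank one. Then algebraicity of $X$ can be decided from the same input as in Theorem \ref{effective}.
\end{cor}

\begin{rem}
The surfaces of \cite{Mon13} satisfy (a) and both alternatives of Corollary \ref{algebraic}. The first alternative allows any negative definite curve on any non-singular projective surface. The second includes the analogue of Mondal's setting for compactifications of $\CC^n$. We make no claim about running time. Where the key forms apply they are much faster, and they also produce a curve with one place at infinity, which our method does not.
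\end{rem}

\subsection{The role of the Picard number}

Poonen, Testa and van Luijk \cite{PTvL15} compute $\rho(Y)$ under the Tate conjecture for divisors, and unconditionally for K3 surfaces. So that conjecture would make $\rho(Y)$ superfluous in Theorem \ref{effective}. The next result shows that the dependence on Picard numbers belongs to the problem itself.

\begin{thm}\label{converse}
Suppose that some algorithm decides from $Y$ and $R$ alone whether $X$ is projective, for all birational contractions of fourfolds given by equations over $\overline\QQ$. Then there is an algorithm which computes $\rho(S)$ for every non-singular projective surface $S$ over $\overline\QQ$ with $H^1(S,\cO_S)=0$.
\end{thm}

\begin{rem}
Two parts of Question \ref{question} are not settled here. Outside cases (a) and (b) we need $\rho(Y)$. In dimension at least three we decide algebraicity, as opposed to projectivity, only when the class group has rank one.
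\end{rem}

\subsection{A further application and the plan of the proof}

The same method applies to the Mori cone, and again the Picard number is not needed.

\begin{cor}\label{mori}
There is an algorithm which decides whether a given $1$-cycle on a non-singular projective variety lies in the closed cone of curves.
\end{cor}

The criterion is Algorithm \ref{find}, a recursion on dimension. It constructs $r+2$ classes such that on each horizontal subvariety at most one of them fails to be big. Radon's theorem then produces a class which is big on all of them. The last step is Radon's proof of Helly's theorem, and the way constraints are accumulated recalls Clarkson's method in linear programming \cite{Cla95}. The recursion needs the cones $\cC(Z)$ to be \emph{convex}. This comes from a theorem of Kashiwara and Kawai in Hodge theory (see Section \ref{sec-lefschetz}).

Section \ref{sec-encoding} states the algorithm and Section \ref{sec-background} collects known material. In Section \ref{sec-main} we deduce the results above from Proposition \ref{key}. That proposition is proved in Section \ref{sec-key} using three lemmas, whose proofs are in Section \ref{sec-technical}.

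\section{Encoding Question \ref{question} in terms of convex sets}\label{sec-encoding}

\subsection{Conventions on algorithms}\label{sec-conventions}

Let $\KK$ be an algebraic closure of $k(t_1,t_2,\ldots)$. We regard it as a subfield of $\CC$, but no computation uses the embedding. We use the standard algorithms over $\KK$ for irreducible components, normalizations, intersection numbers and coherent cohomology \cite{Vas98,Smi00}. Cohomology classes are represented by \v{C}ech cocycles, so products and pull-backs can be computed. We also use resolution of singularities \cite{BM97}, and quantifier elimination over algebraically closed and real closed fields \cite{BPR06}. In particular, we can decide whether a semialgebraic set defined over $\QQ$ is empty, and if it is not, find a point of it with real algebraic coordinates. From $R$ we can decide whether a subvariety is horizontal, and whether it is contracted to a point.

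To \emph{search} for an object is to enumerate the candidates defined over $\KK$ until one passes a given algebraic test. A search stops whenever a solution exists over $\CC$. Indeed, the solution is defined over a finitely generated extension of the field of definition of the data, and this extension embeds in $\KK$ over that field.

For example, given a non-singular projective variety $Z$, we can search for a morphism from $Z$ to an abelian variety which induces an isomorphism on regular $1$-forms. This abelian variety is isogenous to $\Alb Z$. So we can compute the image in $\Alb Z\otimes\QQ$ of any $0$-cycle of degree zero.

\subsection{The algorithm}

For a closed subset $W\subseteq Y$ put
\[
\cA(W):=\{L\in V:\ L\ \text{is big on every horizontal subvariety of}\ W\}.
\]
By Lemma \ref{nakai} below, $X$ is projective iff $\cA(Y)\neq\emptyset$. The criterion consists of running $\Find(V,Y)$.

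\begin{algorithm}[$\Find(Q,W)$]\label{find}
The input is a convex set $Q\subseteq V$ and a closed set $W\subseteq Y$. The output is either a class in $Q\cap\cA(W)$, or a finite list of horizontal subvarieties $Z_j$ with $Q\cap\bigcap_j\cC(Z_j)=\emptyset$.
\begin{enumerate}
\item[0.] If $Q$ is empty, return the empty list. Otherwise, if $W$ is finite, return any point of $Q$.
\item[1.] For each irreducible component $Z$ of $W$ of positive dimension choose a hyperplane section $Z'\subsetneq Z$. Let $W_0$ be the union of the $Z'$. Let $Q'$ be the intersection of $Q$ with the cones $\cC(Z)$ of the horizontal components $Z$ of $W$.
\item[2.] For $i=1,\ldots,r+2$ do the following.
\begin{enumerate}
\item[(a)] Run $\Find(Q',W_{i-1})$. If it returns a list, add the horizontal components of $W$ to it and return the result. Otherwise it returns a class $L_i$.
\item[(b)] For each horizontal component $Z$ of $W$ find a closed set $B_Z\subsetneq Z$ such that $L_i$ is big on every positive dimensional subvariety of $Z$ not contained in $B_Z$. Put $W_i:=W_{i-1}\cup\bigcup_ZB_Z$.
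\end{enumerate}
\item[3.] Split $L_1,\ldots,L_{r+2}$ into two groups whose convex hulls meet (Radon's theorem), and return a common point of the two hulls.
\end{enumerate}
\end{algorithm}

\begin{example}[Continuation of Example \ref{cubic}]\label{sharp}
Fix $r\geq1$. Choose $p_0,\ldots,p_{r+10}$ so that $V$ consists of the classes $L_m$ with
\[
\sum_{i=0}^rm_i=0,\qquad m_{r+1}=\cdots=m_{r+10}=\phi,\qquad\text{where}\ \phi:=\sum_{i=0}^ri\,m_i .
\]
Then $\dim V=r$. No class of $V$ is positive on all of $e_0,\ldots,e_r$, so $X$ is not projective.

We check that any $r$ horizontal subvarieties admit a rational class of $V$ which is big on each of them and lies in their cones $\cC(Z)$. If they are $r$ distinct curves among $e_0,\ldots,e_r$, take $m_i=1$ for these curves. Otherwise there are $a<b\leq r$ such that neither $e_a$ nor $e_b$ is among them. Put $m_b=t$, $m_a=1-r-t$, and $m_i=1$ for the other $i\leq r$. Then $\phi=(b-a)t+O(1)$. So for large $t$ all coefficients in
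\[
L_m=\tfrac{10}{9}\phi\,E+\sum_i\big(\tfrac{10}{9}\phi-m_i\big)e_i
\]
are positive. The support of this divisor is the total transform of $T$. Hence $L_m$ is big, and positive on every curve other than $E$ and $e_a$. This proves the assertion about bigness. For the cones it remains to arrange $L_m\in\cC(Y)$. Here $P_Y(L)$ is a multiple of $(L^2)^2$, so we only need $L_m^2>0$. Replace $\phi$ by $2\sum i\,m_i$ in the definition of $V$. Everything above remains true, and $L_m^2=\frac{10}{9}\phi^2-2t^2+O(t)>0$ for large $t$.
\end{example}

\section{Background: ampleness, Lefschetz determinants and linear relations}\label{sec-background}

\subsection{Ampleness}

We use the basic properties of big and nef real classes from \cite[Sections 1.4 and 2.2]{Laz04}. We also use the Nakai--Moishezon criterion in the form of \cite[Theorem 1.6]{FM23}: a real line bundle $M$ on a proper algebraic space is ample iff $M^{\dim T}\cdot T>0$ for every irreducible closed subspace $T$ of positive dimension.

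\begin{lemma}\label{nakai}
Let $W,W'\subseteq Y$ be closed.
\begin{enumerate}
\item A class $L\in V$ lies in $\cA(W)$ iff $L^{\dim Z}\cdot Z>0$ for all horizontal $Z\subseteq W$. Such a class is nef on $W$.
\item If $\pi(W')\subseteq\pi(W)$, then $\cA(W)\subseteq\cA(W')$.
\item $X$ is projective iff $\cA(Y)\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Classes of $V$ vanish on contracted curves, so either condition in Assertion 1 makes $L$ nef on $W$. A nef class is big iff its top self-intersection is positive. This proves Assertion 1.

Every irreducible $T\subseteq\pi(W)$ of positive dimension is the image of a horizontal $Z\subseteq W$: take a component of $W\cap\pi^{-1}(T)$ which dominates $T$, and cut it by hyperplanes. If $L=\pi^*M$, then $L^{\dim Z}\cdot Z$ is a positive multiple of $M^{\dim T}\cdot T$. Assertions 2 and 3 follow.
\end{proof}

\subsection{Lefschetz determinants}\label{sec-lefschetz}

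Let $Z$ be a non-singular projective variety of dimension $d\geq1$. By the hard Lefschetz theorem, $P_Z$ does not vanish at ample classes. Let $\cU$ be the connected component of $\{L\in H^{1,1}(Z,\RR):P_Z(L)\neq0\}$ which contains them.

\begin{thm}\label{convex}
The cone $\cU$ is convex. The function $L^d$ is positive on $\cU$, and both $\log|P_Z(L)|$ and $\log L^d$ are concave on $\cU$.
\end{thm}

This theorem is not new. The convexity is due to Kashiwara and Kawai \cite[Proposition 1.2.2]{KK87}; see also \cite{LZ26}. Concavity of Lefschetz determinants is proved, in the setting of nilpotent orbits, in \cite[Section 2.1]{Per26}. We give a proof of the version above in Section \ref{sec-convex-proof}.

\begin{cor}\label{cones}
Let $Z\subseteq Y$ be horizontal. Then $\cC(Z)$ is convex, and it contains every class which is nef and big on $Z$. Its intersection with the span of finitely many given line bundles is a semialgebraic set defined over $\QQ$, which can be computed.
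\end{cor}

\begin{proof}
For large $t$ the class $L+tH$ is ample on $\tilde Z$. So the second condition in the definition of $\cC(Z)$ says that $L+tH\in\cU$ for all $t>0$. This condition is convex, and nef classes satisfy it. If $L,L'\in\cC(Z)$ and $L''$ lies on the segment between them, then
\[
(L''+tH)^d\geq\min\{(L+tH)^d,(L'+tH)^d\}
\]
by Theorem \ref{convex}. Letting $t\to0$ shows that $L''\in\cC(Z)$.

The algebra $\bigoplus H^q(\tilde Z,\Omega^p)$ can be computed over $\KK$. Over $\CC$ it is isomorphic to $H^*(\tilde Z,\CC)$, and Chern classes correspond up to a constant factor. So we can compute a non-zero multiple of $P_{\tilde Z}$ on $H^1(\tilde Z,\Omega^1)$. Restrict it to the span of $H$ and the given line bundles. Dividing by a non-zero coefficient gives a polynomial over $\QQ$.
\end{proof}

\subsection{Linear relations in algebraic groups}

The \emph{relations} among elements $g_1,\ldots,g_s$ of an abelian group $G$ are the vectors $a\in\QQ^s$ with $\sum a_ig_i=0$ in $G\otimes\QQ$. The following fact is well known.

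\begin{lemma}\label{relations}
One can compute the relations among finitely many $\KK$-points of $\mathbb{G}_a$, of $\mathbb{G}_m$, or of an abelian variety.
\end{lemma}

\begin{proof}
For $\mathbb{G}_a$ this is linear algebra. In the other cases, enumerating integral relations gives upper bounds for the rank of the group generated by the points, and these bounds are eventually exact. We need lower bounds with the same property.

Over a number field, the rank equals that of the matrix $(\log|g_i|_v)_{i,v}$, respectively of the N\'eron--Tate height matrix. The entries can be computed to any precision, so every non-zero minor is eventually seen to be non-zero.

For an abelian variety over a finitely generated field, run through the specializations to $\overline\QQ$. None of them increases the rank, and by N\'eron's theorem \cite[Section 11.1]{Ser97} one of them preserves it. For $\mathbb{G}_m$, view the $g_i$ as rational functions on a normal projective variety over $\overline\QQ$ and compute their divisors. The monomials in the $g_i$ with zero divisor are algebraic numbers, so we are reduced to a number field.
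\end{proof}

\section{Proof of the main results}\label{sec-main}

A \emph{vertical curve} is a closed subscheme $F\subseteq Y$ of dimension at most one, possibly reducible and non-reduced, such that $\pi(F)$ is finite. In this section we assume the following proposition.

\begin{prop}\label{key}
\mbox{}
\begin{enumerate}
\item Algorithm \ref{find} terminates and its output is correct. This remains true if each $\cC(Z)$ is replaced by the cone of classes which are big on $Z$. With the cones $\cC(Z)$, all steps are effective if a basis of $V$ consisting of line bundles is known and $Q$ is a semialgebraic set defined over $\QQ$.
\item A line bundle on $Y$ has a positive multiple in $\pi^*\Pic X$ iff its restriction to every vertical curve is torsion.
\item From $Y$, $R$ and $\rho(Y)$ one can compute line bundles whose classes form a basis of $V$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{geometric}]
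The pull-back of an ample line bundle on $X$ is nef and big on every horizontal subvariety. So Assertion 1 implies Assertions 2 and 3.

If $X$ is not projective, then $\cA(Y)=\emptyset$, so $\Find(V,Y)$ returns a list. Thus finitely many convex sets $V\cap\cC(Z_j)$ have empty intersection. By Helly's theorem, some $r+1$ of them (with repetitions allowed) have empty intersection, and Assertion 3 fails. The same argument with the cones of big classes shows that Assertion 2 fails. Example \ref{sharp} proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{effective}]
Given $\rho(Y)$, compute $V$ and run $\Find(V,Y)$. If it returns a class, then $X$ is projective by Lemma \ref{nakai}. If it returns a list, then $X$ is not projective by Corollary \ref{cones}. In case (a) we have $\rho(Y)=\dim H^1(Y,\Omega^1)$, which can be computed.

Now consider case (b). Here $V$ is the space of classes vanishing on all contracted curves (cf.\ \cite[12.1.4]{KM92}). Indeed, by the exponential sequence the stalk of $R^1\pi_*\cO_Y^*$ at $x$ injects into $H^2(\pi^{-1}(x),\ZZ)$. A line bundle which is numerically trivial on the fibre has torsion Chern class there. So a multiple of it is trivial near the fibre, and Assertion 2 of Proposition \ref{key} applies.

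The space $X$ is projective iff there is a morphism $Y\to\PP^N$ with the same fibres as $\pi$, and we can search for one. In parallel we search for a certificate of non-projectivity. It must be valid even though we cannot tell whether we have found all of $N^1(Y)$.

Let $Z$ be a non-singular projective variety of dimension $d\geq2$ with an ample line bundle $H$. Let $N_0\subseteq H^1(Z,\Omega^1)$ be spanned by $H$ and finitely many other line bundles. By the Hodge index theorem the form $(u,v)\mapsto H^{d-2}uv$ is non-degenerate on $N_0$. Let $\sigma$ be the orthogonal projection onto $N_0$; it maps $N^1(Z)$ to itself. Call $\sigma$ a \emph{good projector} if, at every point of $N_0$, the differentials of $P_Z$ and of $L\mapsto L^d$ vanish on $\ker\sigma$. These are polynomial identities, which can be checked. On a curve the only good projector is, by definition, the identity.

\begin{claim}\label{sound}
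If $\sigma$ is good and $L\in N^1(Z)$ is nef and big, then $(\sigma L)^d>0$ and $\sigma L+tH\in\cU$ for all $t>0$.
\end{claim}

\begin{proof}
For $t>0$ the class $L_t:=L+tH$ is ample, and $\sigma L_t=\sigma L+tH$. The set $I:=\{t>0:\sigma L_t\in\cU\}$ is open and non-empty. Let $t\in I$. On the segment from $\sigma L_t$ to $L_t$, the two concave functions of Theorem \ref{convex} have derivative zero at $\sigma L_t$. Hence
\[
|P_Z(\sigma L_t)|\geq|P_Z(L_t)|,\qquad(\sigma L_t)^d\geq L_t^d .
\]
The first inequality shows that $I$ is closed in $(0,\infty)$, so $I=(0,\infty)$. Now let $t\to0$ in the second.
\end{proof}

\begin{claim}\label{complete}
The projectors for which $N_0$ is spanned by all line bundles are good, and they commute with pull-backs.
\end{claim}

\begin{proof}
There is nothing to prove for a projector on a curve, or for a pull-back from a curve. So let $d\geq2$, and let $\lambda$ be a rational linear form on $H^2(Z)$ which vanishes on $H^{2,0}\oplus H^{0,2}$. Then $\lambda(u)=H^{d-2}uv$ for a rational $(1,1)$-class $v$. By the Lefschetz $(1,1)$ theorem $v\in N_0$, so $\lambda$ vanishes on $\ker\sigma$.

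The circle acts on the cohomology ring by multiplying $H^{p,q}$ by $z^{p-q}$, with determinant one in each degree. So $P_Z$ and $L^d$ are invariant. Their differentials at a rational point of $N_0$ are therefore forms $\lambda$ as above. Hence $\sigma$ is good.

Let $f:Z'\to Z$ be a morphism, and let $\sigma'$ be the corresponding projector on $Z'$, extended by zero on $H^{2,0}\oplus H^{0,2}$. The coordinates of $\sigma'f^*$ are also forms $\lambda$ as above. So $f^*$ maps $\ker\sigma$ into $\ker\sigma'$. It also maps line bundles to line bundles, whence $\sigma'f^*=f^*\sigma$.
\end{proof}

A \emph{certificate} consists of horizontal subvarieties $Z_i$ with resolutions $\tilde Z_i$, irreducible contracted curves $C_j$ with normalizations $\tilde C_j$, and good projectors on $Y$, on the $\tilde Z_i$ and on the $\tilde C_j$. The projectors must commute with pull-back from $Y$, and we require that
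\begin{equation}\label{certificate}
\text{no class $L\in\sigma(N^1(Y))$ with $L\cdot C_j=0$ for all $j$ lies in $\textstyle\bigcap_i\cC(Z_i)$.}
\end{equation}
All of this can be checked, since $\sigma(N^1(Y))$ is the real span of the given line bundles. If $L$ were the pull-back of an ample line bundle on $X$, then $\sigma L$ would violate \eqref{certificate} by Claim \ref{sound}. Conversely, suppose that $X$ is not projective. Choose the $Z_i$ by Theorem \ref{geometric}, curves $C_j$ whose classes span those of all contracted curves, and the projectors of Claim \ref{complete}. This is a certificate. Thus exactly one of the two searches stops.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mori}]
Let $\gamma$ be the cycle and let $\pi$ be the identity. If $\gamma$ is not in the closed cone of curves, a search finds a very ample $L$ with $L\cdot\gamma<0$. If it is, then $\Find(\{L:L\cdot\gamma<0\},Y)$ returns a list. We then argue as in case (b) above. The $C_j$ are now the components of $\gamma$, and the equations $L\cdot C_j=0$ in \eqref{certificate} are replaced by $L\cdot\gamma<0$.
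\end{proof}

\begin{proof}[Proof of Corollary \ref{algebraic}]
Let $\dim X=2$. Let $E_1,\ldots,E_s$ be the connected components of the contracted curve, and let $X_j$ be obtained from $Y$ by contracting $E_j$ only. Conditions (a) and (b) pass to these contractions. If every $X_j$ is projective, then $X$ is covered by open subschemes of the $X_j$, so it is algebraic. If $X$ is algebraic, then so is $X_j$, being covered by open subschemes of $X$ and of $Y$. A complete normal surface whose singular points lie in one affine open set is projective \cite[Chapter IV, \S2]{Kle66}, so $X_j$ is projective. It therefore suffices to apply Theorem \ref{effective} to each $X_j$.

Now let the class group have rank one. We show that if $X$ is algebraic, then it is projective. Cover $X$ by finitely many non-empty affine open sets. Their complements are non-zero reduced divisors $G_i$. No non-zero effective divisor on $X$ is torsion, so suitable positive multiples $m_iG_i$ are linearly equivalent to one another. They have no common point, so they are the zero divisors of sections of one line bundle. The loci where these sections do not vanish are affine and cover $X$. Hence the line bundle is ample.
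\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $H$ be a very ample line bundle on $S$.

\paragraph{Step 1: reduction to a question about a cone.}
By \cite[Theorem 7.9 and the proof of Lemma 5.5]{PTvL15}, we can compute a number field $k$ over which $S$ is defined and whose absolute Galois group acts trivially on $N^1(S)$. All Chern classes of line bundles then lie in $\Xi:=H^1(S_k,\Omega^1)$. This space has finite dimension over $\QQ$, and the intersection form extends to a $k$-valued pairing on it.

Let $N_0\ni H$ be the $\QQ$-span of the classes found so far. By the Hodge index theorem, $\dim N_0<\rho(S)$ iff $N_0^\perp\subseteq\Xi$ contains a non-zero Chern class. In that case we search for a class outside $N_0$ and start again. Fix a $\QQ$-basis of $N_0^\perp$. Every non-zero vector is a positive combination of some of the basis vectors, taken with suitable signs. So it suffices to decide, for given $\eta_1,\ldots,\eta_s\in\Xi$ orthogonal to $H$, whether
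\begin{equation}\label{star}
c_1(N)=b_1\eta_1+\cdots+b_s\eta_s\quad\text{for some line bundle $N$ and integers $b_j>0$.}
\end{equation}

We need a uniform bound on such $N$. The class $\nu:=N/\sum b_j$ satisfies $\nu\cdot H=0$ and $|\nu^2|\leq\alpha:=\max|\eta_i\cdot\eta_j|$. Choose $\beta\geq2$ such that $(\beta-2)H-K_S$ is ample. For an irreducible curve $C$, adjunction gives $C^2\geq-\beta\,H\cdot C$. The Hodge index theorem then gives
\[
(\nu\cdot C)^2\leq\alpha\big((H\cdot C)^2/H^2-C^2\big)\leq\alpha(1+\beta)(H\cdot C)^2 .
\]
So we can compute an integer $c>0$ such that $cH\pm\nu$ is nef for every solution of \eqref{star}.

\paragraph{Step 2: construction of $X$.}
Let $Y_0$ be the blow-up of $S\times S$ along the diagonal, $D$ its exceptional divisor, and $F_0:=2D$. The kernel of $\Pic F_0\to\Pic D$ is $H^1(D,\cO_D(-D))=H^1(S,\Omega^1)$, so we may view the $\eta_j$ as line bundles on $F_0$. Since $H^1(S,\cO_S)=0$, the line bundles on $Y_0$ which are trivial on $D$ are those of the form $N':=\mathrm{pr}_1^*N-\mathrm{pr}_2^*N$. If $g$ is a transition function of $N$, then $g(x)/g(y)$ equals $1+dg/g$ to first order along the diagonal. Hence $N'|_{F_0}=c_1(N)$.

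Choose a very ample $M$ on $Y_0$ such that $M-F_0-c(\mathrm{pr}_1^*H+\mathrm{pr}_2^*H)$ is ample, and such that $(M-iD)|_D-K_D$ is ample for $i=1,2,3$. Put $\eta_0:=0$. By Kodaira vanishing, all sections of $M|_D$ lift to sections of $M|_{F_0}+\eta_j-\eta_{j-1}$. So these line bundles have zero divisors $G_1,\ldots,G_s\subseteq F_0$ whose intersections with $D$ are smooth, connected and transversal.

For $j=1,\ldots,s$ let $Y_j$ be the blow-up of $Y_{j-1}$ along $G_j\subseteq F_{j-1}$. Let $F_j$ be the pull-back of $F_{j-1}$ minus the exceptional divisor. It is an effective Cartier divisor which maps isomorphically onto $F_{j-1}$, and we use this to identify it with $F_0$. Then
\begin{equation}\label{normal-bundle}
F_j|_{F_j}=(F_0-jM)|_{F_0}-\eta_j .
\end{equation}
Locally $Y_j$ is smooth or has an equation $t^2=z_0z_1\cdots z_l$, so it is normal. Each centre is a connected local complete intersection of codimension two. Therefore every line bundle on $Y_s$ has the form
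\[
L=A+\sum_{j=1}^sb_jF_j,\qquad A\in\Pic Y_0,\quad b_j\in\ZZ,
\]
where the $F_j$ now denote total transforms.

Consider a point lying on $G_j$ exactly for $j=j_1<\cdots<j_l$, and put $j_{l+1}:=s+1$. The fibre of $Y_s\to Y_0$ over it is a chain of $l$ rational curves. The $a$-th of them has degree $1$ on $F_j$ for $j_a\leq j<j_{a+1}$, and degree $0$ on the other $F_j$. There are points lying only on $G_s$, and for $j<s$ there are points lying only on $G_j$ and $G_{j+1}$. Hence $L$ is ample over $Y_0$ iff all $b_j$ are positive. None of these rational curves lies in $F_s$.

By \eqref{normal-bundle}, the conormal bundle of $F_s$ is ample. So $F_s$ can be contracted to a point of a normal compact analytic space $X$ \cite[\S3, Satz 8]{Gra62}. Let $Y$ be a resolution of $Y_s$. Equations for $Y$ and $R$ can be computed.

\paragraph{Step 3: $X$ is projective iff \eqref{star} holds.}
By \eqref{normal-bundle}, $L$ is trivial on $F_s$ iff
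\begin{equation}\label{trivial}
A=\sum_jb_j(jM-F_0)+N'\quad\text{for some $N$ with}\quad c_1(N)=\sum_jb_j\eta_j .
\end{equation}
The pull-back of an ample line bundle on $X$ is trivial on $F_s$ after passing to a multiple, and it is ample over $Y_0$. So it gives a solution of \eqref{star}.

Conversely, given a solution of \eqref{star}, define $L$ by \eqref{trivial}. Kodaira vanishing on $D$ gives $H^1(F_s,\cO_{F_s}(-mF_s))=0$ for $m\geq1$. So $L$ is trivial on every $mF_s$, and its class lies in $V$ by Proposition \ref{key}. By the choice of $c$ and $M$, the line bundle $A$ is ample on $Y_0$.

Let $T\not\subseteq F_s$ be an irreducible subvariety of $Y_s$ of positive dimension. Let $j\geq1$ be the least index with $T\not\subseteq F_j$, and put $A':=A+\sum_{1\leq i<j}b_iF_i$. If $j=1$, then $A'=A$. If $j>1$, then $T$ maps into $D$, and by \eqref{normal-bundle} $A'|_T$ is the pull-back of $\sum_{i\geq j}b_i(iM-F_0)$. In both cases $A'|_T$ is the pull-back of an ample line bundle on $Y_0$. So $L+nA'$ is ample on $T$ for large $n$. Moreover $L-A'=\sum_{i\geq j}b_iF_i$ is effective on $T$. Thus $(n+1)L=(L+nA')+n(L-A')$ is big on $T$. By Lemma \ref{nakai}, $X$ is projective.
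\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec-key}

\subsection{Three lemmas}

The first lemma is a form of the usual inductive step in the proof of Nakai's criterion.

\begin{lemma}\label{volume}
Let $Z$ be an irreducible projective variety of dimension $d\geq1$, and let $Z'\subsetneq Z$ be a hyperplane section. If $L\in N^1(Z)$ is nef on $Z'$ and $L^d>0$, then $L$ is big.
\end{lemma}

Let $F$ be a projective scheme over $\CC$ with nilradical $\mathcal N$. The exponential gives an exact sequence $0\to\mathcal N\to\cO_F^*\to\cO_{F_{\rm red}}^*\to1$. Global units on $F_{\rm red}$ are locally constant, so they lift to $F$. Hence
\begin{equation}\label{nilpotent}
\ker(\Pic F\to\Pic F_{\rm red})=H^1(F,\mathcal N).
\end{equation}
In particular this kernel is torsion-free.

\begin{lemma}\label{torsion}
A line bundle on a projective scheme over $\CC$ is torsion if it is torsion on every closed subscheme of dimension at most one.
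\end{lemma}

\begin{lemma}\label{curve-relations}
Let $F$ be a projective scheme of dimension at most one over $\KK$. One can compute the relations in $\Pic F$ among finitely many line bundles which have degree zero on every irreducible curve in $F$.
\end{lemma}

\subsection{Proof of the proposition}

\begin{proof}[Proof of Assertion 1]
We use induction on $\dim W$; Step 0 is clearly correct. The set $Q'$ is convex by Corollary \ref{cones}, and $\dim W_i<\dim W$ for all $i$. So the calls in Step 2(a) terminate with correct output. If one of them returns a list, then the enlarged list is a correct output, by the definition of $Q'$. Assume that this does not happen, so that $L_i\in Q'\cap\cA(W_{i-1})$.

Let $Z$ be a horizontal component of $W$. The class $L_i$ is nef on $Z'\subseteq W_{i-1}$ by Lemma \ref{nakai}, and $L_i^{\dim Z}\cdot Z>0$ because $L_i\in\cC(Z)$. By Lemma \ref{volume}, $L_i$ is big on $Z$. (With the cones of big classes this holds by definition.) Bigness is an open condition. So $L_i$ is a positive real combination of line bundles $M_l$ with classes in $V$ such that each $M_l|_Z-\cO_Z(1)$ has a non-zero section. We can search for such line bundles and sections. Let $B_Z$ be the union of the zero sets of the sections. On a subvariety of $Z$ not contained in $B_Z$, each $M_l$ is ample plus effective, so $L_i$ is big. Thus Step 2(b) can be carried out.

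Now let $T$ be a horizontal subvariety of a component $Z$ of $W$. We claim that \emph{at most one of the $L_i$ is not big on $T$}. If $Z$ is not horizontal, then every fibre of $Z\to\pi(Z)$ has positive dimension and so meets $Z'$. Hence $\pi(T)\subseteq\pi(W_0)$, and all $L_i$ are big on $T$ by Lemma \ref{nakai}. If $Z$ is horizontal and $L_i$ is not big on $T$, then $T\subseteq W_i$. So $L_j\in\cA(W_{j-1})$ is big on $T$ for all $j>i$. This proves the claim.

Let $L$ be the class returned in Step 3. It lies in $Q$ by convexity. For each $T$, one of the two groups consists of classes which are big on $T$, and $L$ lies in the convex hull of that group. Hence $L\in\cA(W)$.

Finally, under the hypotheses of the last statement, every convex set which occurs as an input is a computable semialgebraic set over $\QQ$, by Corollary \ref{cones}. We choose points with real algebraic coordinates in Step 0, and Step 3 is linear algebra.
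\end{proof}

\begin{proof}[Proof of Assertion 2]
A line bundle pulled back from $X$ is trivial on every vertical curve. Conversely, let $L$ be torsion on all vertical curves, and fix $x\in X$. Let $\Phi_m\subseteq Y$ be the subscheme defined by the $m$-th power of the maximal ideal of $x$, and let $\Phi$ be the reduced fibre. By Lemma \ref{torsion}, $L$ is torsion on every $\Phi_m$. Choose $a>0$ such that $aL$ is trivial on $\Phi$. By \eqref{nilpotent}, $aL$ is trivial on every $\Phi_m$.

So each $H^0(\Phi_m,aL)$ maps onto $H^0(\Phi,aL)\cong\CC$. These spaces have finite dimension, so their inverse limit also maps onto $H^0(\Phi,aL)$. By the theorem on formal functions, this limit is the completion of the stalk of $\pi_*(aL)$ at $x$. Hence the stalk itself maps onto $H^0(\Phi,aL)$, and $aL$ is trivial over a neighbourhood of $x$. Since $X$ is compact, one value of $a$ works for all $x$. Then $\pi_*(aL)$ is a line bundle whose pull-back is $aL$.
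\end{proof}

\begin{proof}[Proof of Assertion 3]
Since $\rho(Y)$ is known, a search finds line bundles whose Chern classes form a basis of $N^1(Y)$. We approximate $V$ from both sides.

\paragraph{Step 1: lower bounds.}
Search for the following data: a line bundle $L$ on $Y$, an affine scheme $U$ of finite type, a closed subscheme $Y'\subseteq U\times Y$, and a trivialization of $L$ on $Y'$. We require that $Y'\to Y$ be \'etale and surjective, and that each fibre of $Y'\to U$ be, as a set, a fibre of $\pi$.

Given such data, the inclusion in $Y$ of any reduced fibre of $\pi$ lifts to $Y'$. Since $Y'\to Y$ is \'etale, so does the inclusion of any vertical curve. Hence $L$ is trivial on all vertical curves, and its class lies in $V$ by Assertion 2. Conversely, if $L=\pi^*M$, take an affine \'etale cover $U\to X$ which trivializes $M$, and put $Y':=U\times_XY$. So the classes found by this search eventually span $V$.

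\paragraph{Step 2: upper bounds.}
For a vertical curve $F$, let $G_F$ be the group of line bundles on $Y$ which are torsion on $F$. Let $V_F\supseteq V$ be its span in $N^1(Y)$. We show that $V_F=V$ for some $F$.

Let $B_F$ be the identity component of the kernel of $\Pic^0Y\to\Pic F$. Choose $F$ such that $\dim V_F+\dim B_F$ is minimal. For every vertical curve $F'\supseteq F$ we then have $V_{F'}=V_F$ and $B_{F'}=B_F$. Let $L\in G_F$. Some positive multiple $aL$ is numerically equivalent to an element $L'$ of $G_{F'}$. A further multiple of $aL-L'$ lies in $\Pic^0Y$ and is trivial on $F$, and a multiple of that lies in $B_F=B_{F'}$. So $L\in G_{F'}$. Every vertical curve is contained in some such $F'$. By Assertion 2, the class of $L$ lies in $V$.

\paragraph{Step 3: computing $V_F$.}
Let $\tilde F$ be the normalization of the one-dimensional part of $F_{\rm red}$, and put $J:=\Pic^0\tilde F$. The restriction $j:\Pic^0Y\to J$ and the push-forward $j^\vee:J\to\Alb Y$ are dual with respect to the principal polarization of $J$. By Poincar\'e reducibility, the image of $j$ and the kernel of $j^\vee$ have finite intersection and together generate $J$.

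The classes of degree zero on all components of $\tilde F$ form a computable subspace of $N^1(Y)$. By adding elements of $\Pic^0Y$, we see that it has a basis of line bundles $L_1,\ldots,L_s$ such that each $j^\vee(L_i|_{\tilde F})$ is torsion. We find such a basis by a search. We claim that $V_F$ is spanned by the classes $\sum a_iL_i$, where $a$ runs over the relations among the $L_i|_F$. These relations can be computed by Lemma \ref{curve-relations}.

These classes clearly lie in $V_F$. Conversely, a multiple of any element of $G_F$ has the form $\sum a_iL_i+N$ with $N\in\Pic^0Y$, and is trivial on $F$. Then $j^\vee j(N)$ is torsion, so $j(N)$ is torsion. Thus a multiple of $N$ lies in the abelian variety $(\ker j)^0$. This abelian variety maps into the kernel of $\Pic^0F\to J$, which is an affine group, so it maps to zero. Therefore $N$ is torsion on $F$, and so is $\sum a_iL_i$.

\medskip
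To finish, run the search of Step 1 and, in parallel, compute $V_F$ for one vertical curve after another. Stop when the classes found in Step 1 span one of the spaces $V_F$.
\end{proof}

\section{Proofs of the technical results}\label{sec-technical}

\subsection{Proof of Theorem \ref{convex}}\label{sec-convex-proof}

Put $\varepsilon_{p,q}:=i^{p-q}(-1)^{(p+q)(p+q-1)/2}$, so that $\varepsilon_{p+1,q+1}=-\varepsilon_{p,q}$. Every $L\in\cU$ satisfies the hard Lefschetz theorem. So its primitive subspaces vary continuously, and the Hermitian form $\varepsilon_{p,q}\int L^{d-p-q}\alpha\bar\beta$ on the primitive part of $H^{p,q}$ is non-degenerate. This form is positive definite when $L$ is ample. Since $\cU$ is connected, it is positive definite for all $L\in\cU$.

Fix $L\in\cU$ and $u\in H^{1,1}(Z,\RR)$, and view them as commuting operators on $H^*(Z,\CC)$. Let $h$ act on $H^{d+m}$ as multiplication by $m$. There is a unique operator $\Lambda$ of degree $-2$ with $[L,\Lambda]=h$. It depends smoothly on $L$, and $(L,h,\Lambda)$ is an $\mathfrak{sl}_2$-triple. For the adjoint action, $u$ is a highest weight vector of weight two. Hence
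\begin{equation}\label{sl2}
[L,[\Lambda,u]]=2u,\qquad[L,[\Lambda,[\Lambda,u]]]=2[\Lambda,u].
\end{equation}

\paragraph{The first derivative.}
Put $a:=-\frac12[\Lambda,u]$. By \eqref{sl2} we have $u=[a,L]$, so the derivative of $L^m$ in the direction $u$ is $[a,L^m]$. Therefore
\[
\partial_u\log|P_Z|=\sum_{m=1}^dm\big(\tr(a|H^{d+m})-\tr(a|H^{d-m})\big)=\tr(ha)=\tr(\Lambda[a,L])=\tr(\Lambda u).
\]

\paragraph{The second derivative.}
Differentiating $[L,\Lambda]=h$ gives $[L,\partial_u\Lambda]=[\Lambda,u]$. The map $[L,\cdot\,]$ is injective on operators of degree $-2$. So by \eqref{sl2},
\[
\partial_u\Lambda=u':=\tfrac12[\Lambda,[\Lambda,u]],\qquad\partial_u^2\log|P_Z|=\tr(u'u).
\]
Let $w:=e^Le^{-\Lambda}e^L$ be the Weyl element. In any finite dimensional representation, a lowest weight vector $\alpha$ of weight $-m$ satisfies
\begin{equation}\label{weyl}
w\big(L^j\alpha/j!\big)=(-1)^jL^{m-j}\alpha/(m-j)!\,.
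\end{equation}
In the adjoint representation this gives $w^{-1}uw=u'$.

Declare the spaces $H^{p,q}$ to be mutually orthogonal, and put $\langle\alpha,\beta\rangle:=\varepsilon_{p,q}\int\alpha\,\overline{w\beta}$ on $H^{p,q}$. By \eqref{weyl}, the Lefschetz decomposition is orthogonal for this form. On each summand the form is a positive multiple of the form on the corresponding primitive space. So it is a Hermitian inner product. For $\alpha\in H^{p,q}$ and $\beta\in H^{p+1,q+1}$,
\[
\langle u\alpha,\beta\rangle=-\varepsilon_{p,q}\int\alpha\,\overline{uw\beta}=-\langle\alpha,u'\beta\rangle .
\]
Thus $u'=-u^*$, and $\partial_u^2\log|P_Z|=-\tr(u^*u)\leq0$.

\paragraph{Convexity.}
Consider the pairs of points of $\cU$ such that the segment between them lies in $\cU$. They form a non-empty open subset of $\cU\times\cU$. On such a segment $|P_Z|$ is at least the smaller of its values at the two ends. This inequality passes to limits, so the subset is also closed. Hence $\cU$ is convex, and $\log|P_Z|$ is concave on it.

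The function $L^d$ is a factor of $P_Z$, so it is positive on $\cU$. Its logarithm is clearly concave if $d=1$. If $d\geq2$, positivity on the primitive part of $H^{1,1}$ gives $(L^d)(L^{d-2}u^2)\leq(L^{d-1}u)^2$. Therefore
\[
\partial_u^2\log L^d=d(d-1)\frac{L^{d-2}u^2}{L^d}-d^2\Big(\frac{L^{d-1}u}{L^d}\Big)^2\leq0,
\]
which completes the proof.\qed

\subsection{Proof of Lemma \ref{volume}}

We show that $\vol(L)\geq L^d$. The volume is continuous, and $L$ is a limit of rational classes $L+A$ with $A$ ample. So we may assume that $L$ is a line bundle. Let $H:=\cO_Z(1)$, and give $Z'$ its structure of Cartier divisor.

By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz04}, there is $n_0\geq0$ such that $H^i(Z',mL+nH)=0$ for all $i\geq1$, $m\geq0$ and $n\geq n_0$. Hence for $i\geq2$ the groups $H^i(Z,mL+nH)$ with $n\geq n_0$ are isomorphic to one another. They vanish for large $n$, so they all vanish. Therefore
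\[
h^0(Z,mL+n_0H)\geq\chi(Z,mL+n_0H)=\frac{L^d}{d!}m^d+O(m^{d-1}).
\]
Finally, $h^0(Z,mL+n_0H)-h^0(Z,mL)\leq\sum_{n=1}^{n_0}h^0(Z',mL+nH)=O(m^{d-1})$.\qed

\subsection{Proof of Lemma \ref{torsion}}

Let $F$ be the scheme and $L$ the line bundle. We first find a closed subscheme $C$ of dimension at most one such that $H^1(F,\cO_F)\to H^1(C,\cO_C)$ is injective. By induction it suffices to lower the dimension when $d:=\dim F\geq2$.

Choose a finite morphism $g:F\to\PP^d$. For large $m$ there is a subsheaf $\mathcal G\cong\cO(-m)^{\oplus n}$ of $g_*\cO_F$ with torsion quotient. Let $f$ be a non-zero form which annihilates the quotient. Let $F'$ be the preimage of the hypersurface $f=0$, and let $\mathcal I$ be its ideal sheaf. Then $\dim F'<d$ and $g_*\mathcal I\subseteq\mathcal G$. So the map $H^1(F,\mathcal I)\to H^1(F,\cO_F)$ factors through $H^1(\PP^d,\mathcal G)=0$. Hence $H^1(F,\cO_F)$ injects into $H^1(F',\cO_{F'})$.

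We now use two facts about the Picard scheme of a projective scheme \cite{Kle05}. Its tangent space at the origin is $H^1(\cO)$, and every numerically trivial line bundle has a positive multiple in $\Pic^0$. By the first, $\Pic^0F\to\Pic^0C$ has finite kernel. By the second, a positive multiple of $L$ lies in that kernel.\qed

\subsection{Proof of Lemma \ref{curve-relations}}

We may discard the isolated points of $F$. Let $\tilde F$ be the normalization of $F_{\rm red}$. We compute the relations first on $\tilde F$, then on $F_{\rm red}$, and then on $F$. After each stage we replace the given line bundles by the combinations corresponding to a basis of the relations found. We scale these so that they are trivial at that stage, and find trivializations by a search.

On each component of $\tilde F$ the group $\Pic^0$ is the Albanese variety. So Section \ref{sec-conventions} and Lemma \ref{relations} give the relations on $\tilde F$.

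Let $B_0\subseteq B$ be the finite dimensional algebras obtained by dividing $\cO_{F_{\rm red}}$ and $\cO_{\tilde F}$ by the conductor. Then
\[
\ker(\Pic F_{\rm red}\to\Pic\tilde F)=B^*\big/\big(B_0^*\cdot H^0(\tilde F,\cO^*)\big).
\]
The class of a line bundle is the ratio of its trivialization on $\tilde F$ to local trivializations at the singular points of $F_{\rm red}$. Taking values at the points, and the logarithm of the unipotent part, identifies $B^*$ with a product $\mathbb{G}_m^a\times\mathbb{G}_a^b$. The subgroup by which we divide is the product of an explicit subtorus and an explicit linear subspace. So the quotient is a product of the same kind, and Lemma \ref{relations} gives the relations on $F_{\rm red}$.

Finally, a line bundle which is trivial on $F_{\rm red}$ has transition functions in $1+\mathcal N$. Their logarithms represent its class in the vector space \eqref{nilpotent}. Lemma \ref{relations} for $\mathbb{G}_a$ gives the relations on $F$.\qed

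\end{document}
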